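\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem*{MT1}{Theorem 1}
\newtheorem*{MT2}{Theorem 2}
\newtheorem*{MT3}{Theorem 3}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathfrak{B}}
\newcommand{\att}{\mathscr{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\title[Visits to balls in infinite dimensions]{The Poisson law for visits to balls in infinite dimensional hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider ergodic hyperbolic SRB measures for $C^2$ maps of Banach spaces with quasi-compact derivative. If the space is uniformly convex, the number of visits to a small ball is asymptotically Poisson, provided the centre avoids a set whose measure tends to zero with the radius. No rate of mixing and no further regularity of the measure are assumed. In an arbitrary Banach space the Poisson law holds at almost every centre along radii of logarithmic density one. These statements cannot be improved to almost sure convergence along all radii: we construct a $C^\infty$ map of Hilbert space, with compact derivative and a hyperbolic SRB measure, for which the Poisson law fails at almost every centre.
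\end{abstract}

\maketitle

\section{Introduction}

By Kac's theorem an ergodic system returns to a set $B$ after $1/\mu(B)$ steps on average. In a chaotic system the visits to a small set are expected to be Poisson distributed on this time scale. For cylinder sets this goes back to Doeblin~\cite{Doe} for the Gauss map and to Pitskel~\cite{Pit} and Hirata~\cite{Hir} for Axiom~A maps. Metric balls are harder, because they are not adapted to the dynamics. Interval maps were treated in~\cite{Col,BSTV}. Chazottes and Collet~\cite{CC} proved the Poisson law for attractors modelled by a Young tower with exponential tails, and Haydn and Wasilewska~\cite{HW} for towers with polynomial tails. In both papers the centre has to avoid a small set that depends on the radius. Convergence at almost every centre was obtained by P\`ene and Saussol~\cite{PS} and by Su and Bunimovich~\cite{SB} under conditions on the tails and the dimension, and by Dolgopyat, Fayad and Liu~\cite{DFL} under multiple exponential mixing. Pawelec, Urba\'nski and Zdunik~\cite{PUZ} proved the exponential law for weakly Markov systems along most radii.

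These results concern finite dimensional phase spaces. Blumenthal and Young~\cite{BY1,BY2} extended the theory of SRB measures to Banach spaces, in a setting that includes time-$t$ maps of dissipative parabolic equations. Examples of such measures are given in~\cite{LWY,LLL}, and their Bernoulli property is studied in~\cite{Ber}. To our knowledge the distribution of visits to balls has remained open in this setting. The obstacle is geometric. One has to know that a set of small measure, such as the set of points with poor hyperbolicity, occupies a small fraction of most balls. In~\cite{CC,HW} this follows from Besicovitch's covering theorem. In Hilbert space that theorem is false, and so is the Lebesgue density theorem~\cite{Pre}.

Here we determine what survives. We show that invariance under a map with quasi-compact derivative forces a measure to be doubling in probability, uniformly in the radius. This replaces the covering theorem and leads to the Poisson law for every hyperbolic SRB measure, outside a small set of centres or of radii. We then show by an example that convergence along all radii can fail at almost every centre.

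Several parts of the argument come from earlier work. We discard very short returns and badly behaved centres as in~\cite{CC,HW}. The reduction to a comparison of entry and return laws is due to Hirata, Saussol and Vaienti~\cite{HSV}. The idea of making this comparison by a short delay and compactness in $L^1$, without decay of correlations, is Zweim\"uller's~\cite{Zw}.

The results are stated in Section~\ref{results}, and Section~\ref{background} collects the assumptions and the facts we need from~\cite{BY1,BY2}. Theorem~1 is proved in Section~\ref{proof1} and Theorem~2 in Section~\ref{proof2}. The example is constructed in Section~\ref{proof3}. Section~\ref{poisson} contains the abstract approximation theorem.

\section{Results}\label{results}

Let $f$ be a map of a Banach space $(\BB,|\cdot|)$ with an invariant probability measure $\mu$, and let $B_\rho(x)$ be the open ball of radius $\rho$ about a point $x$ in the support of $\mu$. For $t>0$ put
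$$
S^t_{\rho,x}=\sum_{n=1}^{\lfloor t/\mu(B_\rho(x))\rfloor}\ind_{B_\rho(x)}\circ f^n .
$$
With $\mathsf P_t$ the Poisson distribution of mean $t$, we measure the error by
$$
\Delta(x,\rho)=\sup_{t>0}\ \sup_{E\subset\mathbb N_0}\ e^{-t}\,\bigl|\mu(S^t_{\rho,x}\in E)-\mathsf P_t(E)\bigr|.
$$
Thus $\Delta\to0$ means convergence to $\mathsf P_t$ in total variation, uniformly for bounded $t$. The case $E=\{0\}$ is the exponential law for the entry time.

\begin{MT1}
Let $\BB$ be uniformly convex. Let $f$ be a $C^2$ map of $\BB$ with quasi-compact derivative and $\mu$ an ergodic hyperbolic SRB measure, in the precise sense of Assumptions~(A1)--(A3) in Section~\ref{background}. Then there are sets $\mathcal X_\rho$ such that
$$
\mu(\mathcal X_\rho)\to0\qquad\text{and}\qquad\sup_{x\notin\mathcal X_\rho}\Delta(x,\rho)\to0\qquad\text{as }\rho\to0 .
$$
\end{MT1}

\noindent This covers Hilbert spaces and the Sobolev spaces $W^{k,p}$ with $1<p<\infty$. The measure need not be mixing, and accordingly we give no rate of convergence.

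For a fixed centre we can dispense with convexity by omitting some radii. A set $R\subset(0,1)$ has \emph{logarithmic density one} if $|\log r|^{-1}\int_{R\cap[r,1]}d\rho/\rho\to1$ as $r\to0$.

\begin{MT2}
Let $\BB$ be any Banach space and assume~(A1)--(A3). For almost every $x$ there is a set $R_x$ of logarithmic density one such that $\Delta(x,\rho)\to0$ as $\rho\to0$ in $R_x$.
\end{MT2}

\noindent The exceptional centres in Theorem~1 and the exceptional radii in Theorem~2 do occur.

\begin{MT3}
There are a $C^\infty$ map $f$ of a separable Hilbert space, with $Df_y$ compact for all $y$, and a measure $\mu$ which satisfy~(A1)--(A3) and have the following property. For almost every $x$ there are radii $\rho_m\to0$ such that
$$
\mu\bigl(S^t_{\rho_m,x}=0\bigr)\longrightarrow1\qquad\text{for every }t>0 .
$$
\end{MT3}

\noindent Throughout, $C$ denotes a constant whose value may change from line to line.

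\section{SRB Measures on Banach Spaces}\label{background}

For a bounded operator $L$ let $|L|_\alpha$ be the infimum of all $r$ such that finitely many balls of radius $r$ cover the image of the unit ball. This quantity is submultiplicative and vanishes for compact operators.

\medskip
\noindent{\bf (I) Assumptions.}
\begin{itemize}
\item[(A1)] The map $f:\BB\to\BB$ is $C^2$ and injective, and $Df_x$ is injective for all $x$.
\item[(A2)] There are a compact set $\att$ with $f\att=\att$ and an $n_0\ge1$ with $\sup_{x\in\att}|Df^{n_0}_x|_\alpha<1$.
\item[(A3)] The measure $\mu$ is an ergodic invariant probability on $\att$ without zero Lyapunov exponents. It is an SRB measure: it has a positive exponent, and its conditional measures on unstable manifolds are absolutely continuous.
\end{itemize}
These are the hypotheses of~\cite{BY1}, with their condition on $|\cdot|_\alpha$ in uniform form. The map $f$ is a homeomorphism of $\att$, and $f^{-1}$ refers to this restriction. Let $u<\infty$ be the number of positive exponents, counted with multiplicity. The following facts hold for some $\lambda>0$.

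\medskip
\noindent{\bf (II) Unstable plaques} (\cite[Sections 4--6]{BY1}). There is a measurable partition $\xi$ such that $f^{-1}\xi$ refines $\xi$ and the following holds for almost every $z$. The atom $\xi(z)$ lies in a compact embedded $u$-dimensional $C^1$ disc in the unstable manifold of $z$. The conditional measure $\mu_z$ on $\xi(z)$ is absolutely continuous with respect to volume on that disc. Finally
\begin{equation}\label{back}
\diam f^{-n}\xi(z)\le C(z)e^{-\lambda n}\qquad(n\ge0).
\end{equation}

\medskip
\noindent{\bf (III) Stable holonomy} (\cite[Theorem A]{BY2}). The stable lamination is absolutely continuous. We use this in the following form. Up to a null set, $\att$ is a countable disjoint union of measurable sets $\Lambda_i$, each with a measurable map $\pi_i$ into a $u$-dimensional $C^1$ disc $\Sigma_i$, such that:
\begin{itemize}
\item[a)] if $\pi_iy=\pi_iy'$, then $|f^ny-f^ny'|\le C_ie^{-\lambda n}$ for all $n\ge0$;
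\item[b)] for almost every $z$ the measure $\pi_{i*}(\mu_z|_{\Lambda_i})$ is absolutely continuous on $\Sigma_i$.
\end{itemize}
Here $\Lambda_i$ is a piece of small diameter of a Pesin set, $\Sigma_i$ is the local unstable manifold of one of its points, and $\pi_i$ is the projection along local stable manifolds. For~b), cover $\xi(z)\cap\Lambda_i$ by countably many local unstable manifolds of points of $\Lambda_i$. The holonomy from each of them to $\Sigma_i$ is absolutely continuous.

\medskip
\noindent{\bf (IV) The entropy formula} (\cite[Theorems 1 and 2]{BY1}). The entropy $h_\mu(f)$ equals the sum of the positive exponents, and so is positive. Conversely, suppose that (A1) and (A2) hold and $\att$ has finite box dimension. Then an ergodic measure on $\att$ which has a positive exponent, has no zero exponent and satisfies this formula is an SRB measure.

\section{Proof of Theorem~1}\label{proof1}

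In Section~\ref{doubling} we show that most balls of a given radius are doubling, and that the density theorem holds for such balls. Sections~\ref{short} and~\ref{annuli} deal with very short returns and with annuli. In Section~\ref{plaques} we find a family of unstable plaques from which the visits to any small ball have nearly the same law as under $\mu$. In Section~\ref{regular} we cut a ball into preimages of these plaques and deduce the Poisson law. Section~\ref{forbidden} completes the proof. Uniform convexity is used only in Lemma~\ref{annuluslem}.

\subsection{Doubling radii}\label{doubling}

We begin with the covering property behind Ma\~n\'e's dimension bound~\cite{Man}. It uses only (A1) and (A2).

\begin{lem}\label{cover}
There are an iterate $g=f^{n_1}$ and constants $M\ge2$ and $\rho_0>0$ such that, for $x\in\att$ and $\rho<\rho_0$, the ball $B_{10\rho}(x)$ is a union of $M$ Borel sets $Y$ with $\diam gY<\rho$. Moreover $\att$ has finite box dimension, and for some $\varsigma<\infty$
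\begin{equation}\label{inverse}
\int\frac{d\mu(x)}{\mu(B_\rho(x))}\le C\rho^{-\varsigma}\qquad(0<\rho<1).
\end{equation}
\end{lem}

\begin{proof}
Choose $n_1$ so that $|Dg_x|_\alpha<1/80$ on $\att$. For $x_0\in\att$, finitely many balls of radius $1/80$ cover the image of the unit ball under $Dg_{x_0}$. Also $\|Dg-Dg_{x_0}\|\le1/80$ on a ball about $x_0$. If this ball contains $B_{10\rho}(x)$, then $gB_{10\rho}(x)$ is covered by the same number of balls of radius $\rho/4$. Compactness of $\att$ gives the first claim.

Let $N(\rho)$ be the least number of Borel sets of diameter less than $\rho$ that cover $\att$. Since $g\att=\att$ we have $N(\rho)\le MN(10\rho)$, and so $N(\rho)\le C\rho^{-\varsigma}$. Each of the covering sets contributes at most $1$ to the integral in~\eqref{inverse}.
\end{proof}

The next estimate is our substitute for Besicovitch's theorem.

\begin{prop}\label{doublingprop}
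For every $\rho<\rho_0$,
$$
\int\log\frac{\mu(B_{10\rho}(x))}{\mu(B_\rho(x))}\,d\mu(x)\le\log M .
$$
\end{prop}

\begin{proof}
Fix $y\in\att$ and let $Y$ be one of the $M$ sets that make up $B_{10\rho}(y)$. For $x\in Y$ we have $Y\subset g^{-1}B_\rho(gx)$, so $\mu(B_\rho(gx))\ge\mu(Y)$ by invariance. By Fubini's theorem,
$$
\int\frac{\mu(B_{10\rho}(x))}{\mu(B_\rho(gx))}\,d\mu(x)=\int\!\!\int_{B_{10\rho}(y)}\frac{d\mu(x)}{\mu(B_\rho(gx))}\,d\mu(y)\le M .
$$
Now apply Jensen's inequality. The function $\log\mu(B_\rho(\cdot))$ is integrable by~\eqref{inverse}, and composing it with $g$ does not change its integral.
\end{proof}

Call $\rho$ a \emph{$K$-doubling radius at $x$} if $\mu(B_{10\rho}(x))\le K\mu(B_\rho(x))$.

\begin{lem}\label{density}
Let $\Omega$ be a Borel set and $K>1$. For almost every $x\in\Omega$,
$$
\mu(B_{2\rho}(x)\setminus\Omega)=o\bigl(\mu(B_\rho(x))\bigr)
$$
as $\rho\to0$ through $K$-doubling radii.
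\end{lem}

\begin{proof}
Let $X$ be the set of $x\in\Omega$ that have arbitrarily small $K$-doubling radii with $\mu(B_{2\rho}(x)\setminus\Omega)>\eta\mu(B_\rho(x))$. Let $O\supset\Omega$ be open. The $5r$-covering lemma holds in every metric space. It gives disjoint balls $B_{2\rho_i}(x_i)\subset O$ of this kind such that the balls $B_{10\rho_i}(x_i)$ cover $X$. Hence the outer measure of $X$ is at most
$$
K\sum_i\mu(B_{\rho_i}(x_i))\le\frac K\eta\,\mu(O\setminus\Omega),
$$
which can be made arbitrarily small.
\end{proof}

\subsection{Very short returns}\label{short}

We use the argument of Barreira and Saussol~\cite{BS,Sau}, which does not depend on the dimension.

\begin{lem}\label{shortlem}
There is $a>0$ such that for almost every $y$ and all small $\rho$,
$$
\mu(B_\rho(y))\le\rho^a\qquad\text{and}\qquad f^ny\notin B_{2\rho}(y)\quad\text{for }1\le n\le\rho^{-a}.
$$
\end{lem}

\begin{proof}
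Cover $\att$ by finitely many small balls $B_{r_i}(x_i)$, where $r_i$ is a point of differentiability of the monotone function $r\mapsto\mu(B_r(x_i))$. Let $\mathcal Q$ be the partition of $\att$ that they generate. By~(IV) its entropy $h$ is positive if the balls are small enough. The set of $y$ for which $B_\delta(y)\cap\att\not\subset\mathcal Q(y)$ has measure $O(\delta)$.

By the Borel--Cantelli lemma, for almost every $y$ there is $c>0$ such that $B_{ce^{-n}}(f^ny)\cap\att\subset\mathcal Q(f^ny)$ for all $n\ge0$. Let $L\ge1$ be a Lipschitz constant of $f|_\att$. Then the points of $\att$ within distance $c(eL)^{-n}$ of $y$ lie in the $n$-cylinder of $y$. For large $n$ this cylinder has measure at most $e^{-hn/2}$, by the Shannon--McMillan--Breiman theorem. The first return of $y$ to it takes at least $e^{hn/2}$ steps, by the theorem of Ornstein and Weiss~\cite{OW}. The lemma follows with $a=h/(3\log(eL))$.
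\end{proof}

\subsection{Annuli}\label{annuli}

Put $A_\rho(x)=\{y:\ \rho-\rho^2<|y-x|<\rho+\rho^2\}$.

\begin{lem}\label{annuluslem}
Let $\BB$ be uniformly convex. For almost every $x$ and every $K$ we have $\mu(A_\rho(x))=o(\mu(B_\rho(x)))$ as $\rho\to0$ through $K$-doubling radii.
\end{lem}

\begin{proof}
Let $V\subset\BB$ be a $u$-dimensional subspace. We claim that
\begin{equation}\label{convex}
\sup_{b\in\BB}\ \Leb\bigl\{v\in V:\ |v|\le6,\ \ 1-\eta\le|v-b|\le1+\eta\bigr\}\to0\qquad(\eta\to0).
\end{equation}
On any line the condition $|v-b|\le1+\eta$ defines a segment. Given $\delta>0$, uniform convexity shows that for small $\eta$ the points of this segment at distance at least $\delta$ from its ends satisfy $|v-b|<1-\eta$. So the set in~\eqref{convex} meets each line in length at most $2\delta$, and the claim follows from Fubini's theorem.

Almost every $y$ is a Lebesgue point, with positive value, of the density of $\mu_y$. Near such a point the disc of~(II) consists of the points $y+v+o(|v|)$ with $v$ in its tangent space $V$. Hence $\mu_y(B_\rho(y))\ge c\rho^u$ for small $\rho$. Rescaling~\eqref{convex} by $\rho$ gives
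$$
\omega_\rho(y):=\sup_{|x-y|<2\rho}\frac{\mu_y(A_\rho(x))}{\mu_y(B_\rho(y))}\longrightarrow0\qquad(\rho\to0).
$$

Fix $\eta>0$ and let $\Omega=\{y:\omega_\rho(y)\le\eta\text{ for all }\rho<\delta\}$. Its measure tends to $1$ as $\delta\to0$. If $\rho<\delta$ and the atom $\xi(z)$ contains a point $y\in\Omega\cap A_\rho(x)$, then
$$
\mu_z(A_\rho(x))\le\eta\,\mu_z(B_\rho(y))\le\eta\,\mu_z(B_{3\rho}(x)).
$$
Integrating over $z$ gives $\mu(A_\rho(x)\cap\Omega)\le\eta K\mu(B_\rho(x))$ for $K$-doubling $\rho$. By Lemma~\ref{density}, $\mu(A_\rho(x)\setminus\Omega)=o(\mu(B_\rho(x)))$ along these radii for almost every $x\in\Omega$. Let $\delta\to0$ and then $\eta\to0$ along sequences.
\end{proof}

\subsection{Visits starting from a plaque}\label{plaques}

For a ball $B=B_\rho(x)$ we write
$$
J=\lceil|\log\rho|^2\rceil,\qquad S_k^n=\sum_{k<i\le n}\ind_B\circ f^i,
$$
with $S_k^n=0$ if $n\le k$. Note that $e^{-\lambda J}=o(\rho^2)$.

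\begin{lem}\label{plaquelem}
Let $\eta,t_0>0$. There are $\delta>0$ and a union $\Gamma$ of atoms of $\xi$, with $\mu(\Gamma)>0$, such that the constant in~\eqref{back} is bounded on $\Gamma$ and the following holds. If
$$
\rho<\delta,\qquad J\mu(B)<\delta,\qquad\mu(A_\rho(x))<\delta\mu(B),
$$
then for all $z\in\Gamma$, $n\le t_0/\mu(B)$ and $E\subset\mathbb N_0$,
$$
\bigl|\mu_z(S_J^n\in E)-\mu(S_0^n\in E)\bigr|\le7\eta .
$$
\end{lem}

\begin{proof}
Let $\Lambda$ be a finite union of sets $\Lambda_i$ with $\mu(\Lambda)>1-\eta$. The maps $\pi_i$ combine to a map $\pi$ from $\Lambda$ into the disjoint union of the $\Sigma_i$. By~(III)b the measures $\pi_*(\mu_z|_\Lambda)$ have densities with respect to volume. Almost every one of these densities vanishes where their average does. Therefore $\pi_*(\mu_z|_\Lambda)=h_z\,\pi_*(\mu|_\Lambda)$ for some function $h_z$. Put $H_z=\ind_\Lambda\cdot h_z\circ\pi$. Then the measures $\mu_z|_\Lambda$ and $H_z\mu$ have the same image under $\pi$.

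The set of $z$ with $\mu_z(\Lambda)>1-\eta$ has positive measure, and $L^1(\mu)$ is separable. So there are a bounded function $H\ge0$ and a union of atoms $\Gamma$ of positive measure on which
$$
\mu_z(\Lambda)>1-\eta,\qquad\|H_z-H\|_1<\eta,
$$
and on which the constant in~\eqref{back} is bounded. In particular $|\int H\,d\mu-1|\le2\eta$.

Let $z\in\Gamma$, and let $G$ be the indicator function of $\{S_J^n\in E\}$. Couple $\mu_z|_\Lambda$ and $H_z\mu$ so that coupled points $y,y'$ satisfy $\pi y=\pi y'$. If $\delta$ is small, (III)a gives $|f^iy-f^iy'|<\rho^2$ for $i>J$. Thus $G(y)=G(y')$ unless $f^iy'\in A_\rho(x)$ for some $1\le i\le n$. This exceptional event has $H_z\mu$-measure at most $\eta+\|H\|_\infty t_0\delta$. Hence
$$
\Bigl|\int G\,d\mu_z-\int GH\,d\mu\Bigr|\le3\eta+\|H\|_\infty t_0\delta .
$$

By the mean ergodic theorem there is $m$, independent of the ball, with
$$
\Bigl\|\frac1m\sum_{i<m}H\circ f^{-i}-\int H\,d\mu\Bigr\|_1<\eta .
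$$
For $i<m$ the functions $G\circ f^i$ and $G$ agree outside a set of measure $2m\mu(B)$. Therefore
$$
\Bigl|\int GH\,d\mu-\int G\,d\mu\Bigr|\le3\eta+2m\|H\|_\infty\delta .
$$
Finally $|\int G\,d\mu-\mu(S_0^n\in E)|\le J\mu(B)<\delta$. Now take $\delta$ small.
\end{proof}

\subsection{Poisson approximation along regular radii}\label{regular}

A sequence of radii $\rho\to0$ is \emph{regular at $x$} if its terms are $K$-doubling at $x$ for some fixed $K$ and $\mu(A_\rho(x))=o(\mu(B_\rho(x)))$.

\begin{prop}\label{main}
Let $\BB$ be any Banach space and assume (A1)--(A3). For almost every $x$ we have $\Delta(x,\rho)\to0$ along every sequence of radii that is regular at $x$.
\end{prop}

\begin{proof}
Fix $\eta$ and $t_0$, and take $\Gamma$ from Lemma~\ref{plaquelem}. Let $\Omega$ be the set of $y$ such that for all $\rho<\rho_1$:
\begin{itemize}
\item[(i)] $f^ny\notin B_{2\rho}(y)$ for $1\le n\le3J$;
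\item[(ii)] $f^ky\in\Gamma$ for some $k\in[J,2J]$.
\end{itemize}
By Lemma~\ref{shortlem} and Birkhoff's theorem, $\mu(\Omega)\to1$ as $\rho_1\to0$. Hence, by Lemmas~\ref{density} and~\ref{shortlem}, for almost every $x$ there is a $\rho_1$ such that along every regular sequence the ball $B=B_\rho(x)$ satisfies
$$
\mu(B\setminus\Omega)=o(\mu(B)),\qquad J\mu(B)\to0 .
$$
In particular Lemma~\ref{plaquelem} applies to $B$ once $\rho$ is small.

Let $k(y)$ be the first $k\ge J$ with $f^ky\in\Gamma$. The partitions $f^{-k}\xi$ increase with $k$, so $\{k(\cdot)=k\}$ is a union of atoms of $f^{-k}\xi$. The sets $f^{-k(y)}\xi(f^{k(y)}y)$ therefore form a measurable partition $\mathcal P$. By invariance, $f^k$ carries the conditional measure on such an atom to $\mu_z$ for some $z\in\Gamma$. By~\eqref{back} the atoms have diameter less than $\rho^2$.

Let $B'$ be the union of the atoms of $\mathcal P$ that have $k\le2J$ and are contained in $B$ up to conditional measure zero. By~(ii) it contains $(B\cap\Omega)\setminus A_\rho(x)$, so $\mu(B\setminus B')=o(\mu(B))$. By~(i) a point $y\in B'\cap\Omega$ does not visit $B$ at times $1,\dots,3J$, so that
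$$
S_0^n(y)=S_J^{n-k}(f^ky),\qquad k=k(y).
$$
Let $n\le t_0/\mu(B)$. On each atom in $B'$, the conditional probability that the right side lies in $E$ is within $7\eta$ of $\mu(S_0^{n-k}\in E)$, by Lemma~\ref{plaquelem}. The latter is within $2J\mu(B)$ of $\mu(S_0^n\in E)$. With $\mu_B=\mu(\,\cdot\,|B)$ we obtain
$$
\bigl|\mu_B(S_0^n\in E)-\mu(S_0^n\in E)\bigr|\le7\eta+o(1),
$$
uniformly in $n\le t_0/\mu(B)$ and in $E$. Theorem~\ref{approx} now gives
$$
\limsup\Delta(x,\rho)\le\max\{14\eta t_0,\ e^{-t_0}\}.
$$
Let $\eta\to0$ and then $t_0\to\infty$ along sequences.
\end{proof}

\subsection{Measure of the excluded set}\label{forbidden}

Let $\eta>0$ and $K=M^{1/\eta}$. By Proposition~\ref{doublingprop} and Markov's inequality, each radius $\rho<\rho_0$ is $K$-doubling outside a set of centres of measure $\eta$. By Lemma~\ref{annuluslem} and Proposition~\ref{main},
$$
\Delta(x,\rho)\,\ind\{\rho\text{ is $K$-doubling at }x\}\longrightarrow0\qquad(\rho\to0)
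$$
for almost every $x$. Hence $\limsup_{\rho\to0}\mu(\Delta(\cdot,\rho)>\eta)\le\eta$, and $\Delta(\cdot,\rho)\to0$ in measure. Theorem~1 follows with $\mathcal X_\rho=\{\Delta(\cdot,\rho)>\eta(\rho)\}$, where $\eta(\rho)\to0$ slowly enough. \qed

\section{General Norms and Proof of Theorem~2}\label{proof2}

It suffices to show that most radii are regular. Put $\phi(\rho)=-\log\mu(B_\rho(x))$. By~\eqref{inverse} and the Borel--Cantelli lemma along $\rho=2^{-k}$, for almost every $x$ we have $\phi(\rho)\le(\varsigma+2)|\log\rho|$ for small $\rho$. Since $\phi$ is nonnegative and decreasing,
$$
\int_r^1\bigl(\phi(\rho)-\phi(10\rho)\bigr)\frac{d\rho}\rho\le\int_r^{10r}\phi(\rho)\frac{d\rho}\rho\le\phi(r)\log10 .
$$
So the radii that are not $K$-doubling have upper logarithmic density at most $C/\log K$.

For the annuli we average over the radius, in the spirit of~\cite{PUZ}. For small $r$, Fubini's theorem gives
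$$
\int_r^{2r}\mu(A_\rho(x))\,d\rho\le8r^2\mu(B_{3r}(x)).
$$
Thus $\mu(A_\rho(x))\le\rho^{1/2}\mu(B_{10\rho}(x))$ for all $\rho\in[r,2r]$ outside a set of length $8r^{3/2}$. The union of these sets over $r=2^{-k}$ has finite measure for $d\rho/\rho$. Any sequence of $K$-doubling radii that avoids it and tends to zero is regular.

By Proposition~\ref{main}, for each $\eta>0$ the set $\{\rho:\Delta(x,\rho)>\eta\}$ has upper logarithmic density at most $C/\log K$ for every $K$, that is, zero. We take $R_x=\{\rho:\Delta(x,\rho)\le\eta(\rho)\}$, where $\eta(\rho)\to0$ slowly enough. \qed

\section{Clustered Returns and Proof of Theorem~3}\label{proof3}

The example is a circle map together with a memory that records its past. In Hilbert space one can place any number of points at distance $1$ from a hub and at distance $\sqrt2$ from one another. We let the memory store an event of the distant past as one of these points. A ball of suitable radius about a typical state then contains the states that stored the same point, and those that stored the hub. The hub is rarely stored, but it will carry most of the mass of such balls. We arrange that this mass sits on weakly repelling periodic orbits, so that its visits come in long clusters.

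Sections~\ref{circle} and~\ref{hilbert} describe the circle maps and the memory. Section~\ref{step} contains the inductive construction, and Sections~\ref{segments} and~\ref{balls} the estimates.

\subsection{Circle maps}\label{circle}

Let $\TT=\mathbb R/\mathbb Z$, and put $I_i=[i/7,(i+1)/7]$ for $0\le i\le6$, $p=1/2$ and $c=1/14$. A $C^\infty$ map $T$ of $\TT$ is \emph{admissible} if:
\begin{itemize}
\item $Ts=7s$ outside the interior of $I_0$, and $T$ maps $I_0$ increasingly onto $[0,1]$;
\item $T'>0$ except at $c$;
\item $T$ preserves a finite measure $\nu=\psi\,ds$ with $\psi\ge1$.
\end{itemize}
For a word $w$ in the symbols $0,\dots,6$, the cylinder $[w]$ is the closed interval of points whose itinerary begins with $w$. It is mapped onto $[0,1]$ by $T^{|w|}$. The point $p$ is fixed and has itinerary $333\dots$

\begin{lem}\label{ergodic}
If $T$ is admissible, then $\{I_i\}$ is a one-sided generator and $\nu$ is ergodic. After normalisation, the entropy of $\nu$ is positive and equals $\int\log T'\,d\nu$.
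\end{lem}

\begin{proof}
Let $\mathsf j=T'\cdot\psi\circ T/\psi$ be the Jacobian of $\nu$. By invariance the values of $1/\mathsf j$ at the seven preimages of almost any point add up to $1$, so $\mathsf j>1$ almost everywhere. Suppose that the points with some infinite itinerary form a nontrivial interval. Its images are intervals of the same kind, and their measures increase strictly. They therefore have disjoint interiors, which is impossible. So $\{I_i\}$ generates, and by Rokhlin's formula the entropy is $\int\log\mathsf j\,d\nu>0$.

The function $\log T'-\log\mathsf j$ is bounded above and is the coboundary of a finite measurable function. Its Birkhoff averages therefore tend to $0$ almost everywhere. It follows that $\log T'$ is integrable, has the same integral as $\log\mathsf j$, and has positive Birkhoff averages.

Consequently, along almost every backward orbit $(s_{-n})$, the derivative $(T^n)'(s_{-n})$ grows exponentially and $\log T'(s_{-n})=o(n)$. Since $T$ is $C^2$, the inverse branches along this orbit have distortion at most $2$ on some interval about $s_0$. By Poincar\'e recurrence, almost every point has arbitrarily small neighbourhoods that iterates of $T$ map, with distortion at most $2$, onto intervals of a fixed length. Apply this at a density point of an invariant set of positive measure. The set has full measure in some interval, hence in a cylinder, hence in $\TT$.
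\end{proof}

We construct a first admissible map by prescribing its invariant density. Let $\beta$ be an even $C^\infty$ function of integral $1$ that is positive on $(-1,1)$ and zero elsewhere. Put $\beta_n(s)=7^n\beta(7^n(s-p))$ and $b_n=bn^{-2}$, where $b>0$ is so small that $b_2\beta_1\le1/14$. Define
$$
\psi_0=1+\sum_{n\ge2}b_n\beta_n,\qquad\sigma=\frac17-b_2\beta_1+\sum_{n\ge2}(b_n-b_{n+1})\beta_n .
$$
Then $\psi_0=1$ on $I_0$ and $\psi_0(s)\le C/|s-p|$. Also $\sigma\ge1/14$ and $\int_0^1\sigma=1/7$. Let $T_0s=7s$ outside $I_0$, and define $T_0$ on $I_0$ by $\int_0^{T_0s}\sigma=s$. By symmetry $T_0c=p$.

The six affine branches together send the density $1$ to $6/7$, and $\beta_n$ to $\beta_{n-1}$ for $n\ge2$. Hence they send $\psi_0$ to $\psi_0-\sigma$. The branch on $I_0$ contributes $\sigma$, so $\psi_0$ is invariant.

As $\sigma=1/7$ near $0$ and $1$, smoothness has to be checked only at $c$. For $1/14\le|y|\le1/2$ put $\sigma_n(y)=7^{-n}\sigma(p+7^{-n}y)$. The terms $\beta_i$ with $i\ge n+2$ do not contribute here. Thus $\sigma_n\ge n^{-3}/C$, and each derivative of $\sigma_n$ is bounded uniformly in $n$. On the corresponding part of $I_0$ the function $\tilde T=7^n(T_0-p)$ satisfies $\tilde T'=1/\sigma_n(\tilde T)$. It follows that $|T_0^{(k)}|\le C_k7^{-n}n^{6k}$ there for $k\ge1$. So $T_0$ is $C^\infty$ and flat at $c$, and it is admissible.

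\subsection{The map of Hilbert space}\label{hilbert}

Let $T$ be admissible. Let $\varphi_0(s)=e^{2\pi is}\in E_0=\mathbb R^2$. For $m\ge1$ let $\varphi_m$ be a smooth map from $\TT$ into a Euclidean space $E_m$, with $|\varphi_m|\le3$. Let $w_{m,j}>0$, for $m,j\ge0$, be weights such that $w_{0,0}=1$ and
\begin{equation}\label{weights}
\sum_mw_{m,0}\|\varphi_m\|_{C^m}<\infty,\qquad\frac12\ge\frac{w_{m,j+1}}{w_{m,j}}\to0\quad(m+j\to\infty).
\end{equation}
Let $\BB$ be the Hilbert sum of spaces $E_{m,j}=E_m$. Fix a smooth function $\kappa$ supported in $(1/2,2)$ and equal to $1$ near $1$. Writing $y_{0,0}=re^{2\pi is}$, we define
$$
f(y)_{m,0}=w_{m,0}\,\kappa(r)\,\varphi_m(Ts),\qquad f(y)_{m,j+1}=\frac{w_{m,j+1}}{w_{m,j}}\,y_{m,j}.
$$
Let $(\hat T,\hat\nu)$ be the natural extension of $(T,\nu)$. Its points are the full orbits $\hat s=(s_k)_{k\in\mathbb Z}$ of $T$. Put
$$
\Phi(\hat s)=\bigl(w_{m,j}\varphi_m(s_{-j})\bigr)_{m,j\ge0}.
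$$
Let $\att$ be the image of $\Phi$, and let $\mu$ be $\Phi_*\hat\nu$, normalised.

\begin{lem}\label{srb}
The map $f$ is $C^\infty$, its derivative is compact, and (A1)--(A3) hold.
\end{lem}

\begin{proof}
We have $f=L+F$, where $L$ is a weighted shift and $F$ is a $C^\infty$ function of $y_{0,0}$ with values orthogonal to the range of $L$. The operator $L$ is injective. By~\eqref{weights} it is compact and $\|L^n\|^{1/n}\to0$. Hence $f$ and $Df$ are injective and $Df$ is compact. The map $\Phi$ is continuous and injective, and $f\circ\Phi=\Phi\circ\hat T$. This gives (A1) and (A2), and $\mu$ is ergodic by Lemma~\ref{ergodic}.

Along $\att$, the vectors whose $(0,0)$ component is normal to the circle form an invariant subbundle of codimension one. On it $Df$ acts as $L$, and on the quotient $Df$ acts as $T'$. So there is one simple exponent, the mean of $\log T'$, and all others are $-\infty$. By Lemma~\ref{ergodic} this exponent is positive and equals $h_\mu(f)$. The set $\att$ has finite box dimension by Lemma~\ref{cover}, so $\mu$ is an SRB measure by~(IV).
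\end{proof}

\subsection{The inductive step}\label{step}

We construct admissible maps $T_m$ with invariant measures $\nu_m=\psi_m\,ds$. They will satisfy $T_m=T_0$ and $\psi_m=1$ near $c$, and $\psi_m-\psi_0$ will be smooth and nonnegative.

Step $m\ge1$ depends on one large integer $q=q_m$. From now on, constants may depend on $m$ and on the earlier steps, but not on $q$. Put
$$
D=D_m=\lceil q(7/5)^q\rceil,\qquad\ell=\ell_m=D^2,\qquad n=D^3,\qquad P=P_m=n+2\ell,
$$
and $d=D_{m-1}$. For the initial values take $D_0=\ell_0=0$ and $P_0=1$. A quantity is \emph{negligible} if it is $O(e^{-\gamma\ell})$ for a constant $\gamma>0$. It remains negligible when multiplied by $e^{CqD}$.

\medskip
\noindent{\bf (I) The record.} The \emph{cells} are the $5^{q-1}$ cylinders $[6w]$ with $w\in\{1,\dots,5\}^{q-1}$. Each has length $7^{-q}$ and is mapped affinely onto $[0,1]$ by the $q$-th iterate of any admissible map. Let $U$ be their union. The cell $[6\,1^{q-1}]$ is the \emph{hub}. The \emph{core} of a cell is the concentric subinterval of relative length $1-q^{-2}$.

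Let $\theta_w$ be a standard cutoff function with values in $[0,1]$, equal to $1$ on the core of $[6w]$ and supported inside that cell. Put
$$
\varphi_m=\sum_w\theta_w\cdot(2e+e_w).
$$
Here $e_w=0$ for the hub, while $e$ and the other $e_w$ form an orthonormal basis of $E_m$. We have $\|\varphi_m\|_{C^m}\le C(q^27^q)^m$. Define
$$
w_{m,j}=r_j:=7^{-2mq}q^{-j}\quad(0\le j\le D),\qquad w_{k,j}=e^{-\ell}w_{k,j-1}\quad(k<m,\ d<j\le D).
$$
In the course of the induction this defines each weight exactly once. For large $q$ we have $r_j\ge e^{-qD}$, so negligible quantities are $o(7^{-q}r_j)$.

Our requirements on $q$, listed in~(IV) below, ensure that $w_{m,0}\|\varphi_m\|_{C^m}\le2^{-m}$ and that the final map has $T'\le15$. Hence there is a constant $C_1$ such that, for any two orbits $\hat s,\hat s'$ of the final map,
\begin{equation}\label{recent}
\frac{|s_{-d}-s'_{-d}|}{C_1}\le\Bigl(\sum_{k\le m,\ j\le d}w_{k,j}^2\,|\varphi_k(s_{-j})-\varphi_k(s'_{-j})|^2\Bigr)^{1/2}\le C_1|s_{-d}-s'_{-d}| .
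\end{equation}
The lower bound comes from the coordinate $(0,d)$.

\medskip
\noindent{\bf (II) The loops.} In the rest of this step, cylinders refer to $T_{m-1}$. Let $h>0$ be the entropy of $T_{m-1}$ and put $\delta=e^{-h\ell/2}$, a negligible number. A cylinder $[v]$ with $|v|=\ell$ is \emph{thin} if $\nu_{m-1}[v]\le\delta$.

For each $j$ with $d+q<j\le D$, divide $\TT$ into equal arcs of length between $r_j/(200C_1)$ and $r_j/(100C_1)$. For each arc that meets a thin cylinder, choose one such cylinder $[v]$ and form the word
$$
W=0\ 3^n\ 6\ 1^{j-d-1}\ v\ 1\cdots1,
$$
padded with $1$'s to length $P$. Assign to it the mass $a_W=q^27^{-q}r_j$. If a word arises more than once, keep the largest mass. There are at most $CDe^{qD}$ words, and $\sum_Wa_W\le Cq^27^{-q}D$.

For $1\le i\le P$ let $Y_{W,i}$ be the cylinder of the word $WW$ with its first $i$ symbols removed. Put $L_W=Y_{W,P}=[W]$. Then
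$$
T_{m-1}Y_{W,i}=Y_{W,i+1}\quad(i<P),\qquad Y_{W,1}\subset T_{m-1}L_W .
$$
By invariance, and since $\psi_{m-1}\ge1$,
\begin{equation}\label{thin}
|Y_{W,i}|\le\nu_{m-1}(Y_{W,i})\le\nu_{m-1}(L_W)\le\nu_{m-1}[v]\le\delta .
\end{equation}
The block $03^n$ occurs in $WW$ only at the start of a copy of $W$, because $2\ell<n$. Hence the intervals $L_W$ have disjoint interiors, and no $Y_{W,i}$ with $i<P$ meets the interior of any $L_{W'}$. None of these intervals contains $c$. For large $q$ the $L_W$ lie in the neighbourhood of $c$ on which $T_{m-1}=T_0$ and $\psi_{m-1}=1$.

\medskip
\noindent{\bf (III) The new map.} Let $\chi_{W,P}$ be a rescaled copy of $\beta$, supported on the middle half of $L_W$, with integral $a_W$. For $i<P$ let
$$
\chi_{W,i}=(\chi_{W,P}\circ T_{m-1}^{P-i})\cdot(T_{m-1}^{P-i})'
$$
on $Y_{W,i}$, and $\chi_{W,i}=0$ elsewhere. These are smooth densities of mass $a_W$, and $T_{m-1}$ sends $\chi_{W,i}$ to $\chi_{W,i+1}$. Put
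$$
\psi_m=\psi_{m-1}+\sum_W\sum_{i=1}^P\chi_{W,i}.
$$
Let $T_m=T_{m-1}$ outside $Z_m=\bigcup_WL_W$. On $L_W$ let $T_m$ be the increasing map onto $T_0L_W$ that sends the density $1+\chi_{W,P}$ to $\sigma+\chi_{W,1}$. These two densities have the same mass, since $T_0$ sends $1$ to $\sigma$. Near the ends of $L_W$ we have $T_m=T_0$. Thus $T_m$ is smooth and preserves $\nu_m$, and it is admissible. The added mass is
\begin{equation}\label{mass}
P\sum_Wa_W\le Cq^27^{-q}D^4\longrightarrow0\qquad(q\to\infty),
\end{equation}
because $(7/5)^4<7$.

We now show that the perturbation is small. On $L_W$ the derivative of $T_{m-1}^{n+1}$ is $7^nT_0'\le Cn^3$, and fewer than $2\ell$ further iterates map onto $[0,1]$. Hence $|L_W|\ge e^{-C\ell}$ and $\|\chi_{W,P}\|_{C^m}\le e^{C\ell}$. On its domain the rescaled density
$$
\tilde\chi(y)=7^{-n}\chi_{W,1}(p+7^{-n}y)=\bigl((\chi_{W,P}\circ T_{m-1}^{2\ell-1})\cdot(T_{m-1}^{2\ell-1})'\bigr)(p+y)
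$$
also has $C^m$ norm at most $e^{C\ell}$. On $L_W$ the function $\tilde T=7^n(T_m-p)$ takes values in $[5/14,1/2]$ and satisfies
$$
\tilde T'=\frac{1+\chi_{W,P}}{(\sigma_n+\tilde\chi)\circ\tilde T},\qquad\sigma_n+\tilde\chi\ge n^{-3}/C .
$$
Differentiating repeatedly gives $\|\tilde T\|_{C^m}\le e^{C\ell}$. Together with the corresponding bound for $T_0$ this yields
$$
\|T_m-T_{m-1}\|_{C^m}\le7^{-n}e^{C\ell}\longrightarrow0\qquad(q\to\infty).
$$

\medskip
\noindent{\bf (IV) The choice of $q$.} We take $q>q_{m-1}+1$ (with $q_0=1$) so large that:
\begin{itemize}
\item $w_{m,0}\|\varphi_m\|_{C^m}$ and $\|T_m-T_{m-1}\|_{C^m}$ are at most $2^{-m}$;
\item $w_{m,0}$, the added mass~\eqref{mass} and $P_{m-1}|Z_m|$ are at most $2^{-m}e^{-\ell_{m-1}}$;
\item the estimates for large $q$ in this and the next two subsections hold, and the error terms there that tend to zero with $q$ are at most $2^{-m}$.
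\end{itemize}
The last requirement makes sense because, given the first two at all later steps, these estimates are uniform in the later choices.

The maps $T_m$ converge in $C^\infty$ to a map $T$, and the densities $\psi_m$ converge in $L^1$ to a $T$-invariant density $\psi$. Each point other than $c$ has a neighbourhood on which $T_m$ is eventually independent of $m$. So $T$ is admissible. The weights satisfy~\eqref{weights}. We let $f$ and $\mu$ be as in Lemma~\ref{srb}.

\subsection{Orbit segments}\label{segments}

We keep the notation of step $m$. Apart from the coordinates in~\eqref{recent} and the coordinates $(m,j)$ with $d<j\le D$, all coordinates of $\Phi$ together make a negligible contribution to distances. This follows from the definition of the weights and from~(IV).

Indices $i$ are now read modulo $P$. We say that a segment $(s_{-D},\dots,s_P)$ \emph{follows} $(W,i)$ if $s_k\in Y_{W,i+k}$ for all $-D\le k\le P$.

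\begin{lem}\label{decomp}
Up to a negligible error in total variation, the distribution of $(s_{-D},\dots,s_P)$ under $\hat\nu$ is the sum of:
\begin{itemize}
\item[(i)] the distribution of $T_{m-1}$-orbit segments started with $\nu_{m-1}$;
\item[(ii)] for each $(W,i)$, a measure of mass $a_W$ carried by segments that follow $(W,i)$.
\end{itemize}
\end{lem}

\begin{proof}
The segment is the $T$-orbit of a point with distribution $\nu$. By~(IV), replacing $(T,\nu)$ by $(T_m,\nu_m)$ causes an error $O(e^{-\ell})$. We split $\nu_m$ into $\nu_{m-1}$ and the densities $\chi_{W,i}$.

Starting with $\nu_{m-1}$, the orbits under $T_m$ and $T_{m-1}$ agree unless the latter enters $Z_m$. That event has measure at most $(D+P)\nu_{m-1}(Z_m)$, which is negligible by~\eqref{thin}.

For $i<P$ the map $T_m$ sends $\chi_{W,i}$ to $\chi_{W,i+1}$. It sends any density bounded by $\chi_{W,P}$ to a density bounded by $\chi_{W,1}+\sigma\ind_{T_0L_W}$, and the second term has mass $|L_W|\le\delta$. A segment passes through $L_W$ at most twice while following a loop. So all but $2\delta$ of the mass of $\chi_{W,i-D}$ follows $(W,i)$. Summed over all $(W,i)$, these losses are negligible.
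\end{proof}

For an orbit $\hat s$ let $j=j(\hat s)$ be the least $j\ge0$ with $s_{-j}\in U$. Let $\mathcal G_m$ be the set of orbits such that:
\begin{itemize}
\item[a)] $d+q<j\le D$;
\item[b)] $s_{-j}$ lies in the core of a cell other than the hub;
\item[c)] $|s_{-d}-p|\ge1/q$, and $s_{-d}$ lies in a thin cylinder.
\end{itemize}

\begin{lem}\label{good}
The $\hat\nu$-measure of the complement of $\mathcal G_m$ tends to $0$ as $q\to\infty$.
\end{lem}

\begin{proof}
By Lemma~\ref{decomp} and~\eqref{mass} we may work with $(T_{m-1},\nu_{m-1})$. The density $\psi_{m-1}$ is bounded on $I_6\supset U$, and $|U|=\frac15(5/7)^q$. So the event $j\le d+q$ has measure at most $Cq(5/7)^q$.

Let $\tau\ge0$ be the first entry time into $U$. The symbol $6$ occurs only at the start of the word of a cell. Hence almost every $s\in U$ has first return time $q+\tau(T_{m-1}^qs)$. By Kac's theorem, and since $\psi_{m-1}\ge1$,
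$$
|U|\int\tau\,ds\le\nu_{m-1}(\TT).
$$
Thus $\Leb(\tau>D)\le C/q$. By absolute continuity the event $j>D$, whose measure is $\nu_{m-1}(\tau>D)$, has measure tending to $0$.

The event that one of $s_0,\dots,s_{-D}$ lies in the hub, or in a cell but outside its core, has measure at most $CD(7^{-q}+q^{-2}|U|)\le C/q$. Finally, c) fails with measure tending to $0$, by the Shannon--McMillan--Breiman theorem and Lemma~\ref{ergodic}.
\end{proof}

\subsection{The balls}\label{balls}

Fix $\hat s\in\mathcal G_m$ and put $x=\Phi(\hat s)$ and $j=j(\hat s)$. Let $[6w]$ be the cell that contains $s_{-j}$.

\medskip
\noindent{\bf (I) Choice of the radius.} Let $\Pi_{W,i}$ be the image under $\Phi$ of the orbits with $s'_k\in Y_{W,i+k}$ for $-D\le k\le0$. By~\eqref{thin} each $\Pi_{W,i}$ has negligible diameter, and there are at most $e^{CqD}$ such sets. Their distances to $x$ therefore lie in a union of intervals of negligible total length. Choose $\rho_m\in[1.1r_j,1.2r_j]$ outside this union and let $B=B_{\rho_m}(x)$. Then each $\Pi_{W,i}$ is either contained in $B$ or disjoint from it.

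\medskip
\noindent{\bf (II) The ball contains a loop.} By~c), the arc of the $j$-th subdivision that contains $s_{-d}$ meets a thin cylinder. Let $W$ be the word formed from $j$ and this arc, and let $i=n+1+j$. For $\Phi(\hat s')\in\Pi_{W,i}$ we estimate the contributions to $|\Phi(\hat s')-x|$.
\begin{itemize}
\item The point $s'_{-j}$ lies in $[6\,1^q]$, which is inside the core of the hub. So the coordinate $(m,j)$ contributes $r_j|e_w|=r_j$.
\item For $d<k<j$ we have $s'_{-k}\in I_1$ and $s_{-k}\notin U$. So the coordinates $(m,k)$ contribute nothing.
\item The coordinates $(m,k)$ with $j<k\le D$ contribute at most $12r_j/q$.
\item The point $s'_{-d}$ lies in $[v]$, so $|s'_{-d}-s_{-d}|\le r_j/(100C_1)+\delta$. Hence the coordinates in~\eqref{recent} contribute at most $r_j/50$.
\end{itemize}
The rest is negligible. For large $q$ the total is less than $1.1r_j$, so $\Pi_{W,i}\subset B$. By Lemma~\ref{decomp},
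\begin{equation}\label{lower}
\hat\nu(\Phi^{-1}B)\ge\tfrac12q^27^{-q}r_j .
\end{equation}

\medskip
\noindent{\bf (III) Most of the ball returns.} Let $\Phi(\hat s')\in B$. By~\eqref{recent}, $s'_{-d}$ lies in the arc $I$ of radius $2C_1r_j$ about $s_{-d}$. Moreover $|\varphi_m(s'_{-j})-(2e+e_w)|<1.2$.

Let $V$ be the union of $[6w]$ and the hub. Outside $V$ the function $\varphi_m$ has the form $\theta(2e+e_{w'})$, where $0\le\theta\le1$ and $e_{w'}$ is a unit vector orthogonal to $e$ and $e_w$. Its squared distance from $2e+e_w$ is then
$$
4(1-\theta)^2+\theta^2+1\ge1.8>1.2^2 .
$$
Therefore $s'_{-j}\in V$.

Under the measure~(i) of Lemma~\ref{decomp}, the event $\{s'_{-j}\in V,\ s'_{-d}\in I\}$ has measure
\begin{align*}
\nu_{m-1}\bigl(V\cap T_{m-1}^{-(j-d)}I\bigr)&\le C7^{-q}\Leb\bigl(T_{m-1}^{-(j-d-q)}I\bigr)\\
&\le C7^{-q}\nu_{m-1}(I)\le Cq7^{-q}r_j .
\end{align*}
The first inequality holds because the cells are mapped affinely onto $[0,1]$. The second uses $\psi_{m-1}\ge1$ and invariance. The third holds because $\psi_{m-1}\le Cq$ on $I$, by~c).

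If instead the segment of $\hat s'$ follows some $(W',i')$, then both $\Phi(\hat s')$ and $f^P\Phi(\hat s')$ lie in $\Pi_{W',i'}$. By~(I) this set is contained in $B$. Lemma~\ref{decomp} and~\eqref{lower} now give
\begin{equation}\label{cluster}
\frac{\mu(B\setminus f^{-P}B)}{\mu(B)}\le\frac Cq .
\end{equation}
By the choice of $q$, the right side is at most $2^{-m}$.

\subsection{Proof of Theorem~3}

By Lemma~\ref{good} and the choice of $q_m$, the complement of $\mathcal G_m$ has measure at most $2^{-m}$. So almost every $x$ lies in $\Phi(\mathcal G_m)$ for all large $m$. Let $B=B_{\rho_m}(x)$ be the ball found above and let $N=\lfloor t/\mu(B)\rfloor$.

Suppose that an orbit visits $B$ during $[1,N]$. Its last visit either falls within the final $P$ steps, or is not followed by a visit $P$ steps later. By~\eqref{cluster},
$$
\mu(S^t_{\rho_m,x}\ge1)\le P\mu(B)+N\mu(B\setminus f^{-P}B)\le P\mu(B)+2^{-m}t .
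$$
For large $m$ we have $P\le7^{q}$ and $\rho_m\le7^{-2mq}$. Lemma~\ref{shortlem} gives $P\mu(B)\le7^{q(1-2am)}\to0$ for almost every $x$. Hence $\mu(S^t_{\rho_m,x}=0)\to1$ for every $t$. Together with Lemma~\ref{srb} this proves the theorem. \qed

\section{Poisson Approximation Theorem}\label{poisson}

This section proves the estimate used in Proposition~\ref{main}. It is a version for the number of visits of the principle of~\cite{HSV}, that the exponential law holds when the entry and return laws agree.

\begin{thrm}\label{approx}
Let $f$ preserve a probability measure $\mu$, and let $B$ be a set of measure $\epsilon>0$. Put $S_0^n=\sum_{i=1}^n\ind_B\circ f^i$ and $N=\lfloor t/\epsilon\rfloor$, and let
$$
\mathcal R=\max_{0\le n\le N}\ \sup_{E\subset\mathbb N_0}\bigl|\mu_B(S_0^n\in E)-\mu(S_0^n\in E)\bigr| .
$$
Then for every $E\subset\mathbb N_0$,
$$
\bigl|\mu(S_0^N\in E)-\mathsf P_t(E)\bigr|\le2t\mathcal R+(t+1)\epsilon .
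$$
\end{thrm}

\begin{proof}
Let $p_n$ and $p_n'$ be the laws of $S_0^n$ under $\mu$ and under $\mu_B$. Let $\Theta$ be the shift by one on measures on $\mathbb N_0$. Since $S_0^{n+1}=(\ind_B+S_0^n)\circ f$, invariance gives
$$
p_{n+1}=p_n+\epsilon(\Theta-1)p_n'=(1-\epsilon+\epsilon\Theta)p_n+\epsilon(\Theta-1)(p_n'-p_n).
$$
In the norm $\sup_E|\cdot(E)|$ the last term is at most $2\epsilon\mathcal R$, and the operator $1-\epsilon+\epsilon\Theta$ has norm at most $1$. So $p_N$ is within $2N\epsilon\mathcal R$ of the binomial law with parameters $N$ and $\epsilon$. By Le Cam's inequality that law is within $N\epsilon^2$ of $\mathsf P_{N\epsilon}$, which in turn is within $\epsilon$ of $\mathsf P_t$.
\end{proof}

\end{document}
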